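\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{conv*}{Convention}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Div}{Div}
\title{$J$-Trace Identities in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
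\begin{document}
\maketitle
\begin{abstract}
Berele showed that in characteristic zero the $J$-trace identities of $M_{n,n}$ are generated in degree $\frac12n(n+3)$. We prove this for the multilinear identities in every characteristic $p>2n$. In the same range the Sergeev algebra gives all $Q(n)$-endomorphisms of tensor space, in every degree. We also find the least degree of a multilinear identity for every odd $p$. It is smaller than in characteristic zero exactly when $p\le n$.
\end{abstract}
\keywords{$J$-trace identities, Sergeev algebra, queer supergroup, modular invariant theory}

\section{Introduction}
\subsection{$J$-Traces}
Let $F$ be a field of characteristic $p\ne2$ and let $E$ be the infinite Grassmann algebra. The superalgebra $M(n,n)$ consists of the $2n\times2n$ matrices over $E$. Its even part $M_{n,n}$ has even entries in the diagonal blocks and odd entries in the other two. It carries a supertrace and the odd involution $j=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.

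Following \cite{B}, a $J$-trace polynomial is an element of the free algebra with supertrace on even variables $x_1,x_2,\ldots$ and an odd symbol $J$, with $J^2=1$ and $str(J)=0$. Degree refers to the $x_i$ only. A polynomial is pure if all its letters lie inside supertraces. It is an identity of $M(n,n)$ if it vanishes whenever $J=j$ and $x_i\in M_{n,n}$. Our results are unaffected by field extension, so we take $F$ algebraically closed.

\subsection{The Sergeev Algebra}
Let $V_n=F^n\otimes F^{1|1}$. On $F^{1|1}$ we have the parity operator $\pi$ and two anticommuting odd involutions $J$ and $\bar J$. The queer superalgebra $\g=\g_0\oplus\g_1$ is spanned by the operators $x=x\otimes1$ and $\bar x=x\otimes\bar J$ for $x\in\gl_n$. Its supergroup is $G=Q(n)$, with even part $G_0=GL_n$.

The Sergeev algebra $W(d)$ is the semidirect product of $S_d$ with the Clifford algebra on odd involutions $c_1,\ldots,c_d$. It acts on $V_n^{\otimes d}$, with $c_i$ acting as $J$ in position $i$. This gives a map
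\begin{equation}\label{eq:ser}
W(d)\longrightarrow\End_G(V_n^{\otimes d}),
\end{equation}
whose kernel we call $K_n(d)$. In characteristic zero $W(d)$ is a sum of graded simple ideals $I_\lambda$, one for each partition $\lambda$ of $d$ into distinct parts. Sergeev \cite{S} proved that \eqref{eq:ser} is then onto, and that $K_n(d)$ is the sum of the $I_\lambda$ for which $\lambda$ has more than $n$ parts.

We need two facts from sections 2 and 3.1 of \cite{B}. Their proofs are computations with signs and hold whenever $p\ne2$. (The opposite algebra is used there, which does not affect two-sided ideals.)
\begin{itemize}
\item[(B1)] $W(d)$ can be identified with the space of multilinear pure $J$-trace polynomials of degree $d$, and then $K_n(d)$ is the subspace of identities of $M(n,n)$.
\item[(B2)] For $d\ge d'$, each element of $W(d)K_n(d')W(d)$ is a linear combination of polynomials $m\,g(u_1,\ldots,u_{d'})$. Here $g\in K_n(d')$, $m$ is a product of supertraces, and the $u_i$ are even words.
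\end{itemize}

\subsection{$J$-trace Identities in Characteristic $p$}
Put $d_n=\binom{n+1}2$ and $D=d_{n+1}$. Berele \cite{B} proved that in characteristic zero the pure identities of $M(n,n)$ follow from those of degree $D$, and all identities from those of degree $D-1=\frac12n(n+3)$. Our main result, Theorems~\ref{thm:fund} and~\ref{thm:main}, is that \emph{both statements hold for the multilinear identities whenever $p>2n$, and that \eqref{eq:ser} is then onto for every~$d$.}

The bound on $p$ does not depend on $d$. The argument of \cite{B} needs $W(d)$ to be semisimple, and so it does not reach the degrees $d\ge p$. Brundan, Comes and Kujawa \cite[\S4]{BCK} note that, by work of Brundan and Kleshchev, \eqref{eq:ser} is onto if $n\ge d$ or $p>d$. They suggest that it should be onto under mild conditions on the field. For ordinary matrices the corresponding theorems hold in all characteristics, by De Concini and Procesi \cite{DP}. For $GL(m|n)$ with $mn\neq0$, Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} show that surjectivity fails when $2<p\le m+n$, and they leave the larger primes open.

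In section 2 we describe the invariants of $Q(n)$ that vanish on $V_{n-1}$, by estimating cohomology along the orbits of square-zero matrices. The role of these orbits was discovered by Duflo and Serganova \cite{DS}, and Drupieski and Kujawa \cite{DK} showed that in characteristic $p$ they support Lie superalgebra cohomology. In section 3 we prove a straightening law for the staircase module and deduce the main theorem.

\subsection{Small Primes and Non-multilinear Identities}
The next two theorems show that some hypotheses are needed. The first is a queer analogue of \cite[Theorem A]{CEKO}.

\begin{thm}\label{thm:min}
For every odd prime $p$, the least degree of a nonzero multilinear pure identity of $M(n,n)$ is $\sum_{i=1}^{n+1}\min(i,p)$. This is less than $D$ exactly when $p\le n$.
\end{thm}
\begin{proof}
Take $m\ge d,n$. By \cite{BK}, the simple polynomial $Q(m)$-modules of degree $d$ are the $L(\lambda)$ whose highest weight $\lambda$ is $p$-strict, meaning that every repeated part is divisible by $p$. Moreover, $L(\lambda)$ has the weight $(1^d)$ if $\lambda$ is restricted, in particular if $\lambda_i-\lambda_{i+1}<p$ for all $i$.

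Consider the polynomial functions of degree $d$ on $m\times m$ queer matrices, and let $I$ be the subbimodule of those vanishing on the generic matrix that factors through $V_n$. On this matrix the coordinates become contractions $\langle\xi_i,J^\epsilon v_k\rangle$ of covectors and vectors of $V_n$. So the part of $I$ of weight $(1^d)$ on both sides is $K_n(d)$.

A nonzero function of only $n$ columns is not in $I$. Hence if $I\ne0$, a composition factor gives a $p$-strict partition of $d$ with more than $n$ parts. The smallest such partition $\lambda$ has the parts $\min(i,p)$, $1\le i\le n+1$.

Conversely, take this $\lambda$ and $d=|\lambda|$. Every weight of $L(\lambda)$ has more than $n$ nonzero entries, so the projection of $V_m$ onto $V_n$ acts on $L(\lambda)$ as zero. Thus the matrix coefficients of $L(\lambda)$ lie in $I$. As $(1^d)$ is a weight, $K_n(d)\ne0$.
\end{proof}

\begin{thm}
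Let $n\ge2$ and $p>2n$. Then $f=str(J(x+JxJ)^p)$ is an identity of $M(n,n)$ that does not follow from the multilinear identities.
\end{thm}
\begin{proof}
The element $x+jxj$ has the form $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, and $f$ is twice the odd part of $tr(A+B)^p$. Expand this in the entries of $A$ and $B$. Cyclic rotation does not change an odd product, so orbits of size $p$ contribute zero. The remaining terms $b_{ii}^p$ vanish as well.

Let $\theta$ be the linear functional that adds up the coefficients of the monomials $str(u)$, with $u$ an odd word of degree $p$ in $x$. Then $\theta(f)=2^p\ne0$. In characteristic zero $\theta$ kills every identity in $x$ of degree $p$. Indeed, substitute the block matrix with $A=E_{11}$ and $B=\alpha E_{11}$, where $\alpha$ is odd: the $(2,2)$ entry of the result is $2p\alpha$ times the value of $\theta$.

By Theorem~\ref{thm:fund}, the multilinear identities over $F$ are spanned by reductions of identities in characteristic zero. So are their consequences, which are therefore killed by $\theta$.
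\end{proof}

Thus the characteristic zero description holds for $p>2n$ and fails for $p\le n$. We do not settle the primes $n<p<2n$. Nor do we know whether the identities of degree at most $D$ generate the multilinear ones when $p\le n$.

\section{Properties of Multilinear Invariants}
For the rest of the paper $p>2n$.

\subsection{Modules and Diagrams}
A $G$-module is a finite dimensional superspace with compatible actions of $G_0$ and $\g$. We allow odd maps, subject to the sign rule, and so we ignore parity shifts. Let $\cU$ be the enveloping algebra of $\g$ and let $P=\cU/\cU\g_0$. Then $\dim P=2^{n^2}$, and $P$ is filtered by the $G_0$-modules $\Lambda^i\g_1$. We have $\Hom_G(P,M)=M^{G_0}$, and we write $\phi_v$ for the map with $\phi_v(1)=v$.

Let $\cB$ be the oriented Brauer--Clifford category \cite{BCK}, with direct sums and summands adjoined. It is generated by words in $\uparrow$ and $\downarrow$. Its morphisms are combinations of oriented matchings whose strands may carry a $J$, and closed loops are zero. If a word $T$ has $d$ letters of each kind, we say it has degree $d$; bending strands then gives $\Hom(1,T)\cong W(d)$. For other words this space is zero.

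Replacing $\uparrow$ by $V_n$ turns an object $T$ into a $G$-module $T_n$. ``Natural in $T$'' will refer to the morphisms of $\cB$. Put $R_n=R_n(T)=T_n^G$. The splitting $V_n=V_1\oplus V_{n-1}$ gives a restriction map $R_n\to R_{n-1}$. It is natural in $T$, because the invariants $1$ and $J$ of $\End V_1$ have supertrace zero. Let $N_n$ be its kernel, and put $N_0=R_0$.

\subsection{Good Filtrations}
Let $L$ be a product of groups $GL_a$ with $a\le n$, and let $\nabla(\lambda)$ denote its dual Weyl modules. For an $L$-module $M$, let $\gd M$ be the least $s\ge0$ such that $H^i(L,M\otimes\nabla(\lambda))=0$ for all $i>s$ and all $\lambda$. It is finite if $M$ is finite dimensional. We call $M$ good if $\gd M=0$, which means that $M$ is filtered by modules $\nabla(\lambda)$. We use these standard facts; see \cite{FP}, \cite{Ma} and \cite[I.4.27, II.4, II.6.20]{J}.
\begin{itemize}
\item[(G1)] $\gd(M\otimes M')\le\gd M+\gd M'$.
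\item[(G2)] The natural modules, their duals and $F[\gl_a]$ are good. If the reduction of a lattice is good, its invariants are the reduction of the invariants of the lattice.
\item[(G3)] For a Frobenius twist, $\gd M^{(1)}\le\max_\mu\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$, where $\mu$ runs over the weights of $M$.
\item[(G4)] A vector group $\fu$ has cohomology $\Lambda(\bigoplus_{s\ge0}\fu^{*(s)})\otimes\mathrm{Sym}(\bigoplus_{s\ge1}\fu^{*(s)})$ as a $GL(\fu)$-module. The exterior generators have degree 1 and the symmetric ones degree 2.
\end{itemize}

\begin{lem}\label{lem:good}
Let $M$ be a direct sum of modules $\Hom(F^a,F^b)$, where $F^a$ and $F^b$ are natural modules of factors of $L$, possibly the same factor. Then each $\Lambda^iM$ is good, and the divided powers satisfy $\gd\Div^mM\le m-1$ for $m\ge1$.
\end{lem}
\begin{proof}
The skew Cauchy filtration of $\Lambda\Hom(F^a,F^b)$ involves only diagrams inside an $a\times b$ rectangle. Since $a+b<p$, their Weyl modules are simple, hence good. Now apply (G1). The second claim follows by induction from the exact Koszul complex
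$$0\to\Div^mM\to\Div^{m-1}M\otimes M\to\cdots\to\Lambda^mM\to0.\qedhere$$
\end{proof}

In particular $P$ and all the $T_n$ are good over $G_0$.

\subsection{Two Complexes}
Let $X=\gl_n$, identified with $\g_1$, and let $S=F[X]$. Then $A=S^{G_0}=F[e_1,\ldots,e_n]$, where $e_i$ is the degree $i$ coefficient of the characteristic polynomial. Let $\fm=(e_1,\ldots,e_n)$.

For a $G$-module $M$, the Chevalley--Eilenberg complex is $\Lambda\g_0^*\otimes S\otimes M$. It is graded by exterior degree plus polynomial degree, and its differential is $\partial_0+\partial_1+\partial_2$. Here $\partial_0$ is the differential of $\g_0$ with coefficients in $S\otimes M$. At the point $x\in X$, the map $\partial_1$ is the action of $\bar x$ on $M$, and $\partial_2$ is contraction with $-x^2$.

Let $B(M)$ be the subcomplex of $G_0$-invariants. Its part of exterior degree zero is the subcomplex
$$C(M)=(S\otimes M)^{G_0},$$
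with $A$-linear differential $\partial_1$ and with $H^0C(M)=M^G$.

\begin{lem}\label{lem:kos}
If $M$ is good, then $B(M)$ is naturally quasi-isomorphic to the Koszul complex $\Lambda(\tau_1,\ldots,\tau_n)\otimes C(M)$, where $\deg\tau_i=2i-1$ and $\partial\tau_i=q_i=tr(x^{2i})$.
\end{lem}
\begin{proof}
Let $\omega$ be the matrix of generators of $\Lambda\g_0^*$. By Formanek's formula (see \cite{P}), the product of the $tr(\omega^{2i-1})$, $1\le i\le n$, is the volume form times
$$\pm\frac{1!\,3!\cdots(2n-1)!}{1!\,2!\cdots(n-1)!},$$
which is nonzero in $F$. By (G2), $(\Lambda\g_0^*)^{G_0}$ has dimension $2^n$. So it is the exterior algebra on these traces.

We claim that for any good $G_0$-module $M'$, the $\partial_0$-cohomology of $(\Lambda\g_0^*\otimes M')^{G_0}$ is $(\Lambda\g_0^*)^{G_0}\otimes M'^{G_0}$. It suffices to show that this complex is exact for $M'=\nabla(\lambda)$ with $\lambda\ne0$. It is zero unless $\lambda$ is a weight of $\Lambda\g_0$, and then $|\lambda_i|\le n-1$. In that case the numbers $\lambda_i+n-i$ differ from each of $0,\ldots,n-1$ by less than $p$, so they are not a permutation of $0,\ldots,n-1$ modulo $p$. Thus $M'$ and $F$ have different central characters, and $\Lambda\g_0^*\otimes M'$ is exact. This is a bounded complex of good modules, so its invariants are exact. The claim follows.

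In the Chevalley--Eilenberg algebra, $\omega$ is a connection with curvature $\Omega=-x^2$. Take for $\tau_i$ the Chern--Simons form
$$\tau_i=(-1)^i\,i\int_0^1tr\bigl(\omega\,(t\Omega+(t^2-t)\omega^2)^{i-1}\bigr)\,dt.$$
Its denominators are prime to $p$, and $\partial\tau_i=q_i$. Its term of polynomial degree zero is $\pm\frac{i!(i-1)!}{(2i-1)!}tr(\omega^{2i-1})$. Multiplication now gives a chain map $\Lambda(\tau)\otimes C(M)\to B(M)$. Filter by polynomial degree, giving each $\tau_i$ degree zero. By the claim, the associated graded map is a quasi-isomorphism.
\end{proof}

\subsection{Square-Zero Orbits}
Let $\tilde G=G_0\times\mathbb G_m$ act on $X$ by conjugation and scaling. Write $\cO(i)$ for the twist of $\cO_X$ whose $\mathbb G_m$-invariant sections are the polynomials of degree $i$. The same differential makes
$$\cC^j=\bigoplus_a\Lambda^a\g_0^*\otimes\cO(j-a)\otimes M,\qquad j\in\mathbb Z,$$
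into a complex. The differential is linear over $p$-th powers, so this is a complex of equivariant quasi-coherent sheaves on the Frobenius twist of $X$.

For a locally closed $\tilde G$-stable set $\Sigma$, let $\HH^t_\Sigma(M)$ be the direct limit, as $j_0\to-\infty$, of the equivariant hypercohomology of $\cC^{\ge j_0}$ with supports in $\Sigma$. This construction has the usual long exact sequences and commutes with increasing unions of complexes. If $M$ is good, then $\HH_X^t(M)=H^tB(M)$.

\begin{lem}\label{lem:easy}
(a) If $\Sigma=\{x:x^2\ne0\}$, then $\HH^*_\Sigma(M)=0$.

(b) If $M$ is good, then $\HH^t_{\{0\}}(M)=0$ for $t>n^2$, and there is a natural surjection $M^{G_0}\to\HH^{n^2}_{\{0\}}(M)$.
\end{lem}
\begin{proof}
(a) The terms with $j+a\ge b$ form a subcomplex that is bounded below. These subcomplexes exhaust $\cC$ and filter each $\cC^j$ finitely. Their successive quotients are Koszul complexes with differential $\partial_2$, which are exact where $x^2\ne0$.

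(b) Taking local cohomology at the origin gives contributions
$$H^i(G_0,\Lambda^a\g_0^*\otimes\Div^m\g_1\otimes M)$$
in degree $a-m+i$. By Lemma~\ref{lem:good} this degree is less than $n^2$, except for $(a,m,i)=(n^2,0,0)$.
\end{proof}

The remaining orbits are $O_k=\{x:x^2=0,\ \mathrm{rank}\,x=k\}$ for $1\le k\le n/2$. The next estimate does not depend on $T$, and this is why our bound on $p$ does not depend on $d$.

\begin{lem}\label{lem:orbit}
$\HH^t_{O_k}(T_n)=0$ for $t>n^2-k^2$. The space $\HH^{n^2-1}_{O_1}(T_n)$ has a finite filtration by quotients of $T_{n-2}^{GL_{n-2}}$, natural in $T$.
\end{lem}
\begin{proof}
Put $r=n-2k$ and write matrices in blocks of sizes $k,r,k$. Let $z\in O_k$ have $I_k$ in its upper right block and zeros elsewhere. Its stabilizer in $\tilde G$ is $Z\cong\{g\in G_0:gzg^{-1}\in F^*z\}$. This is the product of three groups:
$$L=\{diag(g,g',g)\}=GL_k\times GL_r,$$
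the torus $\{diag(t,1,t^{-1})\}$, and the block unitriangular group. In this proof weights refer to that torus and $\gd$ refers to $L$. The unitriangular group is a central extension of a vector group $\fu_1$, of weight 1 and dimension $2kr$, by a vector group $\fu_2$, of weight 2 and dimension $k^2$.

\emph{Step 1: cohomology of $Z$.} Let $U$ be a $Z$-module with a single weight $w$. By the Hochschild--Serre spectral sequences, $H^*(Z,U)$ is assembled from the $L$-cohomology of the weight zero part of $U\otimes H^*(\fu_1)\otimes H^*(\fu_2)$. By (G4), that part is a sum of modules
$$U\otimes\Lambda^{b_1}\fu_1^*\otimes\Lambda^{b_2}\fu_2^*\otimes\Phi,\qquad w=b_1+2b_2+p\ell,$$
where $\Phi$ is a Frobenius twist of weight $-p\ell$.

Each generator occurring in $\Phi$ has degree at most 2. One from $\fu_1^{*(s)}$ adds $p^{s-1}$ to $\ell$ and at most $p^{s-1}(k+r-2)$ to the bound (G3). For one from $\fu_2^{*(s)}$ these numbers are $2p^{s-1}$ and $2p^{s-1}(k-1)$. Hence
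$$\deg\Phi+\gd\Phi\le(n-1)\ell\le p\ell/2-\ell.$$
So the displayed module contributes to $H^i(Z,U)$ only if
\begin{equation}\label{eq:est}
i\le\gd U+w/2+b_1/2-\ell.
\end{equation}

\emph{Step 2: reduction to $Z$.} Let $c$ be the codimension of $O_k$. The fibre of $\cO(1)$ at $z$ is $\chi=(Fz)^*$, of weight $-2$. The fibre of the normal bundle $\mathcal N$ is $\fn\otimes\chi$, where
$$\fn=\gl_n/[\gl_n,z]\cong\gl_k\oplus\gl_r\oplus\fu_1^*\oplus\fu_2^*$$
over $L$ and the torus. Thus $\fn$ has weights $\le0$, and $\det\fn$ has weight $-2kr-2k^2$.

The local cohomology sheaf of $\cO_X$ along $O_k$ lies in degree $c$. It has an exhaustive filtration by order of pole, with quotients $\Div^m\mathcal N\otimes\det\mathcal N$. The differential respects this filtration, and $\partial_2$ is zero on the quotients because $x^2=0$ on $O_k$. A further filtration by exterior degree removes $\partial_0$. For each $a$ and $m$ we are left with a complex of equivariant vector bundles on $O_k=\tilde G/Z$. Its fibre has differential $\bar z$ and terms $U_j(T_n)$, where
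$$U_j(M)=\Lambda^a\g_0^*\otimes\Div^m\fn\otimes\det\fn\otimes\chi^{j-a+m+c}\otimes M.$$
A class in $H^i(Z,U_j(M))$ has total degree $t=i+j+c$.

The weights of $\Lambda^a\g_0^*\cong\Lambda^{n^2-a}\g_0$ are at most $2(n^2-a)$. Suppose that $M$ has the single weight $w_M$. Filtering $U_j(M)$ by weight and applying \eqref{eq:est} and Lemma~\ref{lem:good} gives
\begin{equation}\label{eq:est2}
t\le n^2-k^2+(\gd\Div^m\fn-m)+\Bigl(\frac{b_1}2-kr\Bigr)-\ell+\Bigl(\gd M+\frac{w_M}2\Bigr).
\end{equation}
The first two brackets are $\le0$, and the first is negative if $m\ge1$.

\emph{Step 3: the cohomology of $\bar z$.} On $V_n$ we have $\ker\bar z/\mathrm{im}\,\bar z=V_r$. By the K\"unneth formula, the cohomology of $\bar z$ on $T_n$ is $T_r$, naturally in $T$. So the complex truncated at $j_0$ has cohomology $U_j(T_r)$ for $j>j_0$, and $U_{j_0}(\ker\bar z)$ for $j=j_0$.

Fix $a$, $m$ and $T$. As $j_0\to-\infty$, the weights of $U_{j_0}(\ker\bar z)$ tend to $+\infty$, and hence so does $\ell$. By \eqref{eq:est2}, applied to the weight layers of $\ker\bar z$, this module eventually contributes nothing in any given degree.

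The module $T_r$ is good and has weight zero, so for it \eqref{eq:est2} gives $t\le n^2-k^2$. Suppose that $k=1$ and equality holds. Then $m=\ell=0$, $b_1=2r$, the layer of $\Lambda^a\g_0^*$ is $\Lambda^{n^2-a}\fu_2$, and the $L$-cohomology is in degree zero. All tensor factors except $T_r$ are then trivial one dimensional $GL_r$-modules. So there are finitely many terms in the top degree, each $T_r^{GL_r}$ or zero. No differential leaves the top degree, so what survives of each is a quotient.
\end{proof}

The product $\tau_1\cdots\tau_n$ has degree $n^2$, and taking its coefficient is a chain map from the Koszul complex to $C(M)$. For good $M$ we therefore have a natural map
$$\rho:M^{G_0}\to\HH^{n^2}_{\{0\}}(M)\to\HH^{n^2}_X(M)\to M^G.$$
Put $\nu=\rho(1)\in P^G$. By naturality, $\rho(v)=\pm\phi_v(\nu)$. Write $H^t_\fm C(M)$ for the cohomology of the tensor product of $C(M)$ with the stable Koszul complex of $\fm$.

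\begin{cor}\label{cor:loc}
$H^t_\fm C(T_n)=0$ for $t>0$, and $H^0_\fm C(T_n)=\HH^{n^2}_X(T_n)$. The map $\HH^{n^2}_{\{0\}}(T_n)\to\HH^{n^2}_X(T_n)$ is onto. Its kernel is zero if $n=1$, and otherwise it has a finite natural filtration by quotients of $T_{n-2}^{GL_{n-2}}$.
\end{cor}
\begin{proof}
By Lemmas~\ref{lem:easy} and~\ref{lem:orbit}, $\HH^t_{X\setminus0}$ vanishes for $t\ge n^2$, and for $t=n^2-1$ it is a quotient of $\HH^t_{O_1}$. This proves the last two assertions and shows that $\HH^t_X=0$ for $t>n^2$.

Let $K(q)$ be the Koszul complex of Lemma~\ref{lem:kos}, shifted down by $n^2$. Its cohomology lies in degrees $\le0$. The ideal $(q_1,\ldots,q_n)$ has radical $\fm$, so $H^*_\fm C(T_n)$ is the limit of the cohomologies of the complexes $K(q_1^s,\ldots,q_n^s)$. The cone of the map from $K(q)$ to such a complex is an iterated extension of copies of $K(q)$, each shifted down by at least $\deg q_1=2$. So that map is an isomorphism on cohomology in degrees $\ge0$.
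\end{proof}

\subsection{Restriction of Invariants}
\begin{conv*}
From here through Theorem~\ref{thm:fund} we argue by induction on $n$, and we assume all the statements for smaller values of $n$. For $n=0$, Theorem~\ref{thm:res}(a) and Theorem~\ref{thm:fund} are trivial.
\end{conv*}

In particular $R_j$ is spanned by diagrams for $j<n$, so all the restriction maps $R_n\to R_j$ are onto. Define
$$\bar H_n=(A\otimes R_n)\Big/\sum_{i=1}^ne_iA\otimes\ker(R_n\to R_{n-i}).$$
After splitting the restriction maps as maps of vector spaces, we have
\begin{equation}\label{eq:model}
\bar H_n\cong\bigoplus_{a=0}^nN_{n-a}\otimes A/(e_{a+1},\ldots,e_n).
\end{equation}

\begin{thm}\label{thm:res}
(a) Let $H_n=H^*C(T_n)$. Multiplication $A\otimes R_n\to H_n$ induces an isomorphism $\bar H_n\cong H_n$.

(b) There is a natural exact sequence $0\to N_{n-1}\to H^0_\fm C(T_n)\to N_n\to0$. In particular $N_n=\rho(T_n^{G_0})$.
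\end{thm}
\begin{proof}
We first prove (a) away from $\fm$. For $1\le k\le n$, let $A'$ be the universal $A$-algebra over which the characteristic polynomial factors as $f'f''$, with $f'$ and $f''$ monic and comaximal, $\deg f'=k$, and $f'(0)$ invertible. These algebras are flat over $A$, and together they cover $\mathrm{Spec}\,A\setminus\{\fm\}$.

Such a factorization amounts to a decomposition $x=x'\oplus x''$ with $x'$ invertible. So $A'\otimes_AC(T_n)$ is the complex of $(GL_k\times GL_{n-k})$-equivariant $T_n$-valued functions of these pairs $(x',x'')$. Decompose $T_n$ using $V_n=V_k\oplus V_{n-k}$. A summand having a factor $V_k$ or $V_k^*$ is contractible: half the inverse of the action of $\bar x'$ on that factor is a homotopy. Hence $A'\otimes_AH_n$ is the extension of $H_{n-k}$ to $A'$.

The same holds for $\bar H_n$ and $\bar H_{n-k}$. Indeed, the ideal attached to $N_j$ in \eqref{eq:model} expresses that $t^j$ divides $f'(t)f''(t)$, which is equivalent to $t^j\mid f''(t)$. So (a) holds over $A'$ by induction.

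Let $H'$ and $\bar H'$ be the quotients of $H_n$ and $\bar H_n$ by their $\fm$-torsion. We obtain an injection $\bar H'\to H'$ whose cokernel is torsion and lies in degrees $\ge0$. This cokernel embeds in $H^1_\fm(\bar H')$, which by \eqref{eq:model} lies in negative degrees. Thus $H'=\bar H'$. It follows that for $a\ge1$ the module $H^a_\fm(H_n)$ vanishes above degree $-\binom{a+1}2$, and that $H^1_\fm(H_n)_{-1}=N_{n-1}$ naturally.

Now consider the spectral sequence
$$H^a_\fm(H_n)_b\Longrightarrow H^{a+b}_\fm C(T_n).$$
The terms with $a\ge2$ have negative total degree, so every term of total degree $\ge0$ survives. By Corollary~\ref{cor:loc}, $H_n$ has no torsion in positive degrees. Its torsion in degree zero is the kernel of $R_n\to\bar H'$, which is $N_n$. This proves (a). The two terms of total degree zero give the sequence in (b), and the last statement follows from Lemma~\ref{lem:easy}(b) and Corollary~\ref{cor:loc}.
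\end{proof}

\section{$J$-trace Identities of $M(n,n)$}
\subsection{The Staircase Module}
Let $\delta=(n,n-1,\ldots,1)$, a partition of $d_n$. We recall some results of Schur and Sergeev in characteristic zero; see \cite{WW}. The ideal $I_\delta$ is a matrix superalgebra for even $n$ and a queer matrix superalgebra for odd $n$. Up to a power of 2, its simple module has dimension
$$\frac{d_n!}{\prod\delta_i!}\prod_{i<j}\frac{\delta_i-\delta_j}{\delta_i+\delta_j}.$$
The corresponding $Q(n)$-module has character $2^{\lceil n/2\rceil}\prod t_i\prod_{i<j}(t_i+t_j)$.

The algebra $W(d_n)$ is a direct factor of the group algebra of a group of order $2^{d_n+1}d_n!$. Since $p>2n$, the dimension formula shows that $I_\delta$ has defect zero. So it reduces modulo $p$ to a direct factor of the same type. Let $\varepsilon$ be a primitive even idempotent in this factor, and put $\Delta=\varepsilon W(d_n)\varepsilon$. Then $\Delta=F$ for even $n$, and $\Delta=F[\gamma]$ with $\gamma$ an odd involution for odd $n$.

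Let $St$ be the summand of $\uparrow^{d_n}$ cut out by $\varepsilon$, and let $Y=St\otimes St^*$. We use the same names for the associated $G$-modules. As $\varepsilon$ lifts to characteristic zero, it kills $V_{n-1}^{\otimes d_n}$, and $St$ has the character above. In particular $\dim St$ is a power of 2, and $\dim Y=2^{n^2}\dim\Delta$.

\begin{lem}\label{lem:local}
The endomorphisms of $P$ that induce zero on its trivial quotient $F$ form a nilpotent ideal.
\end{lem}
\begin{proof}
By (G2) we may work in characteristic zero, where we use Gelfand's trick. Up to taking opposites, $\End_GP$ is $P^{G_0}=\cU^{G_0}/I$ with $I=(\cU\g_0)^{G_0}$. Let $\sigma$ be the super antiautomorphism of $\cU$ that is $-1$ on $\g_0$ and $1$ on $\g_1$. The image of $\sigma(I)$ in $P$ lies in $P^{G_0}\cap\g_0P=0$, so $\sigma$ acts on $\cU^{G_0}/I$.

Every class has an invariant representative that is a combination of antisymmetrized products of elements of $\g_1$, and $\sigma$ fixes these. So the algebra is supercommutative. It is generated by odd elements, because its associated graded algebra $(\Lambda\g_1)^{G_0}$ is. Hence it has a nilpotent ideal of codimension one, which must be the ideal in question.
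\end{proof}

\begin{lem}\label{lem:Y}
$Y$ is a direct sum of $\dim\Delta$ copies of $P$, and $P^G=F\nu$. The supertrace $Y\to F$ splits over $G_0$.
\end{lem}
\begin{proof}
The identity of $St$ restricts to zero on $V_{n-1}$. By Theorem~\ref{thm:res}(b), the coevaluation $F\to Y$ factors through $\nu:F\to P$. So $\nu\ne0$, and $St$ is a summand of $P\otimes St$. Since $\Hom_G(P\otimes M,-)=\Hom_{G_0}(M,-)$, maps from $Y$, like maps from $P$, lift along surjections that split over $G_0$.

Put $c=\dim\Delta$. The functionals $u\mapsto str(gu)$, for $g\in\Delta$, give a $G$-map $Y=\End St\to F^c$. The operators $g\pi_{St}$, where $\pi_{St}$ is the parity operator of $St$, are $G_0$-invariant. They map onto $F^c$ because $\dim St\ne0$ in $F$. So this map splits over $G_0$, as does $P^c\to F^c$.

We obtain maps $P^c\to Y\to P^c$ inducing the identity on $F^c$. By Lemma~\ref{lem:local} their composite is invertible, and comparing dimensions gives $Y\cong P^c$. Finally, $Y$ is self-dual, so $\dim Y^G=\dim\Hom_G(Y,F)=c$. Thus $\dim P^G=1$.
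\end{proof}

\subsection{Two Combinatorial Lemmas}
We now work in $W(d_n+k)$. Label the first $d_n$ positions by letters $\alpha$ and the others by $1,\ldots,k$. For $1\le i\le k$ put
$$y_i=\sum_\alpha\bigl((\alpha\,i)+c_\alpha(\alpha\,i)c_\alpha\bigr)=\sum_\alpha(1+c_\alpha c_i)(\alpha\,i).$$
These are partial sums of Nazarov's Jucys--Murphy elements \cite{N}. Each $y_i$ commutes with $W(d_n)$ and with $c_j$ for $j\ne i$, and it anticommutes with $c_i$. Conjugation by $S_k$ permutes the $y_i$. If $t_{ij}=(1+c_ic_j)(i\,j)$, then $y_j+t_{ij}$ commutes with the Sergeev algebra on the positions $\alpha$ and $i$. Hence
\begin{equation}\label{eq:comm}
[y_i,y_j]=t_{ij}y_i-y_it_{ij}.
\end{equation}

The flip on $F^{1|1}\otimes F^{1|1}$ is $\frac12(1\otimes\pi+\pi\otimes1)$ plus a multiple of $\bar J\otimes J-J\otimes\bar J$. So for some constant $\kappa$, the element $y_i$ acts on $St$ and the $i$-th copy of $V_n$ as
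\begin{equation}\label{eq:y}
\sum_{r,s}\bigl(E_{rs}\otimes E_{sr}\pi+\kappa\,\bar E_{rs}\otimes E_{sr}J\bigr).
\end{equation}

By a monomial we mean a product $g\,c_1^{\epsilon_1}\cdots c_k^{\epsilon_k}y_1^{\eta_1}\cdots y_k^{\eta_k}$, with $g$ in a fixed homogeneous basis of $\Delta$ and all exponents 0 or 1. Let $\cL$ be the span of the monomials. Call $w\in S_k$ admissible if it has no decreasing subsequence of length $n+1$.

\begin{lem}\label{lem:basis}
The products of a monomial and an admissible permutation form a basis of $\End_G(St\otimes V_n^{\otimes k})$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Y}, this space has dimension
$$\dim\Delta\cdot4^k\cdot\dim\End_{GL_n}\bigl((F^n)^{\otimes k}\bigr).$$
By (G2) and Schensted's theorem, the last factor is the number of admissible permutations. So it suffices to prove independence.

For a word $\mathbf a\in\{1,\ldots,n\}^k$, let $V_{\mathbf a}\cong(F^{1|1})^{\otimes k}$ be the corresponding summand of $V_n^{\otimes k}$. Let $St_\delta$ be the highest weight space. Suppose that a monomial has a nonzero component from $St_\delta\otimes V_{\mathbf b'}$ to $St_\delta\otimes V_{\mathbf b}$. We claim that $\mathbf b'\le\mathbf b$ lexicographically. Let $i$ be the first place where the words differ. The factors of the monomial act from right to left. By \eqref{eq:y}, just before $y_i$ acts, the weight in $St$ is $\delta$ with entry $b_i$ raised by one and entry $b_i'$ lowered by one. As $\delta$ is the highest weight, $b_i'<b_i$.

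Suppose now that $\sum u_ww$ acts as zero, where the $w$ are admissible and the $u_w$ are formal combinations of monomials, not all zero. Among the $w$ with $u_w\ne0$, choose the one for which $\sigma=w^{-1}$ is lexicographically largest. Let $b_i\le n$ be the length of the longest decreasing subsequence of $\sigma$ ending in place $i$. Define $\mathbf a$ by $a_{\sigma(i)}=b_i$, so that $wV_{\mathbf a}=V_{\mathbf b}$.

Let $\sigma'<\sigma$, with the first difference in place $i$. Then $\sigma'(i)=\sigma(j)<\sigma(i)$ for some $j>i$, and so $a_{\sigma'(i)}=b_j>b_i$. Thus $\sigma'^{-1}$ sends $V_{\mathbf a}$ to some $V_{\mathbf b'}$ with $\mathbf b'>\mathbf b$. By the claim, only $u_ww$ has a component from $St_\delta\otimes V_{\mathbf a}$ to $St_\delta\otimes V_{\mathbf b}$. So the diagonal component of $u_w$ on $St_\delta\otimes V_{\mathbf b}$ is zero.

In this component $y_i$ acts as $\delta_{b_i}\pi_i+\kappa\bar E_{b_ib_i}c_i$, and $\delta_{b_i}\ne0$ in $F$. So $gc^\epsilon y^\eta$ acts as a nonzero multiple of $gc^\epsilon\pi^\eta$ plus terms with fewer factors $\pi_i$. The $c^\epsilon\pi^\eta$ are a basis of $\End V_{\mathbf b}$, and $\Delta$ acts faithfully on $St_\delta$. Hence $u_w=0$, a contradiction.
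\end{proof}

Let $\cD$ be the quotient of $\cB$ by the tensor ideal generated by the $K_n(d)$ with $d\le D$. The functor $T\mapsto T_n$ factors through $\cD$.

\begin{lem}\label{lem:straight}
In $\cD$ we have $\cL S_k=\sum\cL w$, summed over the admissible $w$.
\end{lem}
\begin{proof}
Let $\cF_l$ be the sum of the $\cL w$ with $w$ of length at most $l$. If $s$ is an adjacent transposition, then \eqref{eq:comm} gives $s\cL\subseteq\cL s+\cL$ and $\cL s\subseteq s\cL+\cL$. So if $u$ has length $l$, then $u\cF_m\subseteq\cF_{l+m}$ and $\cL u\subseteq u\cL+\cF_{l-1}$.

Apply Lemma~\ref{lem:basis} with $k=n+1$. It expresses a monomial times the longest permutation in terms of shorter permutations. This relation has degree $d_n+n+1=D$, so it holds in $\cD$. Conjugate it to any interval $I$ of $n+1$ positions. The reversal $w_I$ of $I$ commutes with the $y_j$ for $j\notin I$, and so $\cL w_I\subseteq\cF_{l(w_I)-1}$.

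It now suffices to write each non-admissible $w$ as $uw_Iv$ with lengths adding, for then $\cL w\subseteq\cF_{l(w)-1}$. This factorization is a case of a theorem of Tenner \cite{T}, and it can be seen as follows. Mark a decreasing subsequence of length $n+1$. Consider the unmarked entries between its two ends. Move to the left of the subsequence those smaller than the nearest marked entry on their left, and move the others to its right, keeping the order within each group. Only inverted pairs change their order, and the marked entries become consecutive.
\end{proof}

\begin{cor}\label{cor:ff}
For every $T$, the map $\Hom_\cD(Y,T)\to\Hom_G(Y,T_n)$ is bijective. So is $\Hom_\cD(1,Y\otimes T)\to(Y\otimes T_n)^G$.
\end{cor}
\begin{proof}
By bending strands, both statements reduce to the same statement for the endomorphisms of $St\otimes\uparrow^k$. Surjectivity is Lemma~\ref{lem:basis}.

Let $f\in K_n(m)$ for some $m$. By Lemma~\ref{lem:straight}, $1_{St}\otimes f$ is equal in $\cD$ to a combination of the products in Lemma~\ref{lem:basis}. It acts as zero, so it is zero in $\cD$. Bending strands, we get $1_{St}\otimes g=0$ for every morphism $g$ of $\cD$ that acts as zero. If the source of $g$ is $St\otimes\uparrow^k$, compose $1_{St}\otimes g$ with the flip of the two copies of $St$ and take the partial trace over the first. The result is $g$, so $g=0$.
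\end{proof}

\subsection*{The Main Theorem}
\begin{thm}\label{thm:fund}
Let $p>2n$ and $D=\binom{n+2}2$.

(a) For every $d$, the map $W(d)\to\End_{Q(n)}(V_n^{\otimes d})$ is onto, and its rank is the same as in characteristic zero.

(b) $K_n(d)=0$ for $d<D$, and $K_n(d)=W(d)K_n(D)W(d)$ for $d\ge D$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Y} and Corollary~\ref{cor:ff} we may regard $P$ as a summand of $Y$ in $\cD$. The maps $\nu:1\to P$ and $\phi_v:P\to T$ then lift uniquely to $\cD$. Composing them, with the sign rule, defines a natural map
$$\tilde\rho:T_n^{G_0}\to\Hom_\cD(1,T)$$
that lifts $\rho$. Since $Y$ is a sum of copies of $P$ and $\Hom_\cD(1,P)=F\nu$, the image of $\tilde\rho$ contains every morphism that factors through $Y$.

(a) By Theorem~\ref{thm:res}(b) and the existence of $\tilde\rho$, every element of $N_n$ comes from diagrams. So does every element of $R_{n-1}$, and therefore so does every element of $R_n$. Thus the map is onto. Under reduction modulo $p$, its rank cannot go up and the dimension of the invariants cannot go down. By Sergeev's theorem, both are unchanged.

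(b) The first assertion follows from (a). Let $\cK(T)$ be the kernel of $\Hom_\cD(1,T)\to R_n(T)$. We will show that $\cK=0$.

By (a) for $n-1$, the ideal $K_{n-1}(d_n)$ is generated by $\varepsilon$. By (b) for $n-1$, $K_{n-1}(d)$ is zero or generated by $\varepsilon$. Since $K_n(d)\subseteq K_{n-1}(d)$, every element of $\cK(T)$ is a sum of morphisms factoring through $Y$. Hence $\cK=\tilde\rho(\ker\rho)$.

Call a linear functor on $\cB$ small if it is generated by its values on objects where $\cK$ vanishes. These objects include the words of degree at most $D$, by the definition of $\cD$, and all $Y\otimes T$, by Corollary~\ref{cor:ff}. Quotients and extensions of small functors are small, and any natural map from a small functor to $\cK$ is zero. So it suffices to show that $\ker\rho$ is small.

For $0\le j<n$ the functor $T_j^{GL_j}$ is small. For $j=0$ it is generated at the empty word. For $j>0$, Lemma~\ref{lem:Y} and Corollary~\ref{cor:ff}, applied to $Q(j)$, show that it is generated in degree $d_j<D$.

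Now $\rho$ is the composite of the three surjections
$$T_n^{G_0}\to\HH^{n^2}_{\{0\}}(T_n)\to H^0_\fm C(T_n)\to N_n.$$
The kernel of the second is small by Corollary~\ref{cor:loc}. The kernel of the third is $N_{n-1}$, a quotient of $T_{n-1}^{GL_{n-1}}$, so it is small too.

Let $v$ lie in the kernel of the first. The supertrace $Y\otimes T_n\to T_n$ splits over $G_0$. So its kernel $M$ is good, and $v$ lifts to some $v'\in(Y\otimes T_n)^{G_0}$. The class of $v'$ comes from $\HH^{n^2}_{\{0\}}(M)$, and hence from some $v''\in M^{G_0}$ by Lemma~\ref{lem:easy}(b). Then $v'-v''$ lifts $v$ and lies in the first kernel for the object $Y\otimes T$. So the first kernel is small. This proves that $\cK=0$.

Thus every element of $K_n(d)$ is a sum of diagrams, each containing a box from some $K_n(d')$ with $d'\le D$. A strand joining the box to itself can be absorbed into it, which gives a box from $K_n(d'-1)$. When no such strand remains, the diagram lies in $W(d)K_n(d')W(d)$. For $d\ge D$ this is contained in $W(d)K_n(D)W(d)$.
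\end{proof}

\begin{thm}\label{thm:main}
Let $F$ be a field of characteristic $p>2n$. Every multilinear pure $J$-trace identity of $M(n,n)$ follows from the multilinear pure identities of degree $\binom{n+2}2$. Every multilinear $J$-trace identity follows from the multilinear identities of degree $\frac12n(n+3)$. Neither degree can be lowered, and in each degree the space of multilinear identities has the same dimension as in characteristic zero.
\end{thm}
\begin{proof}
For pure identities, combine Theorem~\ref{thm:fund} with (B1) and (B2).

For the others, the map $f\mapsto str(fx_{d+1})$ is a bijection from the multilinear polynomials of degree $d$ to the multilinear pure ones of degree $d+1$. The supertrace form is nondegenerate, so this bijection matches identities with identities. This gives the dimensions and the least degree.

Let $f$ be a multilinear identity of degree $d$. By Theorem~\ref{thm:fund} and (B2), $str(fx_{d+1})$ is a combination of terms $m\,g(u_1,\ldots,u_D)$ with $g\in K_n(D)$ homogeneous. After permuting the variables of $g$, we may assume that $x_{d+1}$ occurs in $m$ or in $u_D$. Write $g=str(hx_D)$, so that $h$ is an identity of degree $D-1$.

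If $x_{d+1}$ occurs in $m$, the term corresponds under the bijection to a multiple of $str(h(u_1,\ldots,u_{D-1})u_D)$. If $u_D=ax_{d+1}b$, it corresponds to $\pm m\,b\,h(u_1,\ldots,u_{D-1})\,a$. Both are consequences of $h$. Hence $f$ follows from the multilinear identities of degree $D-1=\frac12n(n+3)$.
\end{proof}

\end{document}
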